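\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Hy}{\mathbf H}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}

\title{Quasi-Fuchsian subgroups of $\PO(p,q)$ with $C^1$ limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glorieux and Monclair proved that a quasi-Fuchsian subgroup of $\PO(p,2)$ with $C^1$ limit set is Fuchsian. We prove that, in every signature, a $C^1$ limit set of a quasi-Fuchsian subgroup of $\PO(p,q)$ is totally isotropic, round, or the Veronese embedding of the boundary of a rank one symmetric space. For $p\ge q$ this is a complete classification. The only non-Fuchsian examples then come from lattices of the complex, quaternionic and octonionic hyperbolic planes. In particular, Bogachev's $C^1$-rigidity conjecture fails in exactly eight signatures and holds in all others. We also classify the $C^{1,1}$ limit sets in all signatures, and show that a single spacelike tangent space forces the group to be Fuchsian.
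\end{abstract}

\section{Introduction}

Let $p,q\ge2$ and let $V=\R^{p,q}$, with bilinear form $\ip\cdot\cdot$. The pseudo-hyperbolic space $\Hy^{p,q-1}$ is the set of negative lines of $V$. We call a discrete subgroup $\Gamma<\PO(p,q)$ \emph{quasi-Fuchsian} if it is $\Hy^{p,q-1}$-convex cocompact in the sense of \cite{DGK1} and its proximal limit set $\Lambda$ is homeomorphic to $S^{p-1}$. It is \emph{Fuchsian} if it also preserves a totally geodesic copy of $\Hy^p_\R$. The anti-de Sitter case is $q=2$.

The limit set lifts to the graph of a strictly distance-decreasing map $f:S^{p-1}\to S^{q-1}$, so it is always a Lipschitz submanifold. When it is $C^1$, we call it \emph{totally isotropic} if the conformal metric of $\partial\Hy^{p,q-1}$ vanishes on it, that is, if $f$ is an isometric immersion.

\subsection*{Previous results}

If $\Lambda$ is a $C^1$ submanifold, then $\Gamma$ was known to be Fuchsian in the following cases:
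\begin{itemize}
\item $q=2$ (Glorieux--Monclair \cite{GM});
\item all tangent spaces of $\Lambda$ are spacelike (Monclair \cite[Theorem 3.11]{Mon}, as quoted in \cite{Bog});
\item $q=3<p$, or $p>q$ and $p$ is odd (Bogachev \cite{Bog}).
\end{itemize}
Bogachev also showed that if $p>q$ and $\Lambda$ is $C^1$, then $\Gamma$ is not Zariski dense. He conjectured that $\Gamma$ is then always Fuchsian \cite[Conjecture 1.1]{Bog}. Under stronger regularity assumptions, there are rigidity theorems for Hitchin representations and eigenvalue restrictions for sufficiently irreducible Anosov representations \cite{PS,Zim,ZZ}.

In the other direction, Hitchin subgroups of $\PO(2,3)$ have totally isotropic $C^1$ limit sets \cite{GM}. There are also homogeneous examples. Let $\K\in\{\R,\C,\mathbb H,\mathbb O\}$, $d=\dim_\R\K$ and $n\ge2$, with $n=2$ if $\K=\mathbb O$. The group $G=\mathrm{Isom}_0(\Hy^n_\K)$ acts on a space $\cJ_0$ of traceless self-adjoint matrices, preserving a form of signature
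\begin{equation}\label{sig}
\Big(dn,\ n+\frac{dn(n-1)}2\Big).
\end{equation}
Its closed orbit $\Sigma^n_\K\cong\partial\Hy^n_\K$ in $\mathbb P(\cJ_0)$, the \emph{Veronese sphere}, is the limit set of every uniform lattice of $G$, and these lattices are quasi-Fuchsian (see \S\ref{models}). These examples appear in \cite{Mon} for $\K=\C$ and in Stamatiou \cite{Sta} for $\K=\R,\C,\mathbb H$.

\subsection*{New results}

Call $\Lambda$ \emph{round} if it is the set of null lines of a subspace of signature $(p,1)$. Call it \emph{standard} if it is round, or if it is the image of some $\Sigma^n_\K$ with $dn=p$ under a linear isometric embedding $\cJ_0\to V$.

\begin{main}\label{A}
Let $\Gamma<\PO(p,q)$ be quasi-Fuchsian. If $\Lambda$ is a $C^1$ submanifold, then $\Lambda$ is standard or totally isotropic. If moreover $p\ge q$, then $\Lambda$ is standard.
\end{main}

Whenever we conclude that $\Lambda$ is standard, the proof also determines the group. Let $W$ be the span of $\Lambda$, and put $G=\SO_0(p,1)$ in the round case. Then $\OO(W^\perp)$ is compact, and a finite index subgroup of $\Gamma$ is a uniform lattice of $G\times\OO(W^\perp)$.

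\begin{coro}\label{cor}
Let $p\ge q\ge2$. Then $\PO(p,q)$ contains a non-Fuchsian quasi-Fuchsian group with $C^1$ limit set if and only if $(p,q)$ is in the table below. Every such group is, up to finite index, a uniform lattice of the group in the last column.
\[
\begin{array}{c|c|c|c}
p&q&\Lambda&\text{group}\\ \hline
4&4&\Sigma^2_\C&\mathrm{PU}(2,1)\\
8&6\le q\le8&\Sigma^2_{\mathbb H}&\mathrm{PSp}(2,1)\times\OO(q-6)\\
16&10\le q\le16&\Sigma^2_{\mathbb O}&\mathrm F_{4(-20)}\times\OO(q-10)
\end{array}
\]
In particular, Bogachev's conjecture is false for $(8,6)$, $(8,7)$ and $(16,10),\dots,(16,15)$, and true for all other $p>q\ge2$.
\end{coro}

Indeed, $n+dn(n-1)/2\le dn$ holds exactly when $n=2$ and $d\ge2$. So the corollary follows from Theorem~\ref{A} and \S\ref{models}.

With a little more regularity, the totally isotropic case is rigid too.

\begin{main}\label{B}
For all $p,q\ge2$, the limit set of a quasi-Fuchsian subgroup of $\PO(p,q)$ is a $C^{1,1}$ submanifold if and only if it is standard.
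\end{main}

The last theorem needs regularity at one point only. It strengthens Monclair's theorem, and also the theorem of \cite{GM} in its original setting.

\begin{main}\label{Cthm}
Let $\Gamma<\PO(p,q)$ be quasi-Fuchsian. If there is one point $\theta$ at which $f$ is differentiable with $\|df_\theta\|<1$, then $\Gamma$ is Fuchsian. If $q=2$ and $\Gamma$ is not Fuchsian, then $f$ fails to be differentiable on a dense set.
\end{main}

We do not classify the totally isotropic $C^1$ limit sets, which can only occur for $q>p$. Proposition~\ref{bend} shows that non-standard ones exist for every $p$. So this alternative cannot be removed from Theorem~\ref{A}, and $C^{1,1}$ cannot be replaced by $C^1$ in Theorem~\ref{B}.

\subsection*{Method}

The proofs in \cite{GM}, and in \cite{Bog} for $q=3$, go through a list of possible Zariski closures. We instead construct a one-parameter group of symmetries of $\Lambda$, which forces $\Lambda$ to be standard (\S\ref{sym}). For Theorem~\ref{A} we start from the observation of \cite{Mon,Bog} that the metric induced on $\Lambda$ has constant rank. In a chart adapted to a suitable element of $\Gamma$, this condition becomes a Hamilton--Jacobi equation. Its entire $C^1$ solutions are affine, and this gives the symmetry (\S\ref{c1}). For Theorems~\ref{B} and~\ref{Cthm} the symmetry comes from a blow-up (\S\ref{blow}), in the spirit of Tukia \cite{Tuk} and Bonk--Kleiner \cite{BoK}.

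\section{Preliminaries}

Throughout, $\Gamma$ is quasi-Fuchsian, $m=p-1$, $Q(\xi)=\ip\xi\xi$, and $\|\cdot\|$ is a Euclidean norm on $V$.

\subsection{The limit cone}

We use the following known facts.

\begin{itemize}
\item[(F1)] An infinite discrete subgroup of $\PO(p,q)$ is $\Hy^{p,q-1}$-convex cocompact if and only if it is word hyperbolic, it is $P_1$-Anosov, and its limit set lifts to a set of null vectors with negative pairwise products. This is an open condition on representations \cite[Theorem 1.24, Corollary 1.25]{DGK2}.
\item[(F2)] Since $\Gamma$ is $P_1$-Anosov, $\Lambda$ is equivariantly homeomorphic to $\partial\Gamma$. Every $\gamma\in\Gamma$ of infinite order is proximal, and the attracting lines $\gamma^\pm\in\Lambda$ of $\gamma^{\pm1}$ correspond to its fixed points in $\partial\Gamma$ \cite{GW}. Hence $\Gamma$ acts minimally on $\Lambda$ and cocompactly on triples of distinct points, and the pairs $(\gamma^-,\gamma^+)$ are dense in $\Lambda\times\Lambda$ \cite[\S8.2]{Gro}.
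\item[(F3)] The lift in (F1), normalised to lie in $S^{p-1}\times S^{q-1}$, is the graph of a map $f:S^{p-1}\to S^{q-1}$ that strictly decreases distances \cite[Lemma 3.3, Corollary 3.4]{BK}. In particular, the image of $f$ contains no pair of antipodal points.
\end{itemize}

Put $\cC=\{r(\theta,f(\theta)):r>0,\ \theta\in S^{p-1}\}$ and $W=\operatorname{span}\cC$. Non-proportional vectors of $\cC$ have negative product. This property determines $\cC$ up to sign, so each element of $\Gamma$ has a unique lift to $\OO(V)$ preserving $\cC$. We regard $\Gamma$ as a subgroup of $\OO(V)$ in this way.

If $\gamma\in\Gamma$ has infinite order, let $c>1$ be its eigenvalue on $\gamma^+$. As $i\to+\infty$, the maps $c^{-i}\gamma^i$ converge to the projection $\pi_\gamma$ onto $\gamma^+$ with kernel $(\gamma^-)^\perp$.

\begin{lemma}\label{span}
The space $W^\perp$ is negative definite, so $W$ is non-degenerate with positive index $p$. Finite index subgroups of $\Gamma$ act irreducibly on $W\otimes\C$. The group $\Gamma$ is Fuchsian if and only if $\dim W=p+1$, that is, if and only if $\Lambda$ is round.
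\end{lemma}

\begin{proof}
Suppose $(a,b)\in W^\perp$ with $|a|=1\ge|b|$. Then $a\cdot\theta=b\cdot f(\theta)$ for all $\theta$. Taking $\theta=\pm a$ gives $f(\pm a)=\pm b$, contrary to (F3).

Let $L\subset V\otimes\C$ be invariant under a finite index subgroup and not orthogonal to $W$. The points of $\Lambda$ not orthogonal to $L$ form a non-empty open set. If $\gamma^-$ lies in this set, then $\gamma^+\subset\pi_\gamma L\subset L$. By (F2) these points $\gamma^+$ are dense in $\Lambda$, so $L\supset W$. This proves irreducibility. It also shows that an invariant subspace of signature $(p,1)$ must equal $W$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{renorm}
Let $\xi^1_i,\xi^2_i,\xi^3_i$ be sequences in $\cC$ whose three pairwise products converge to non-zero limits. After passing to a subsequence, there are $\gamma_i\in\Gamma$ and $c_0>0$ such that each $\gamma_i\xi_i^j$ converges in $\cC$, and
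\[
\|\gamma_i\xi\|\le c_0\,|\ip{\xi}{\xi_i^1+\xi_i^2}|\qquad\text{for all }\xi\in\cC\text{ and all }i.
\]
\end{lemma}

\begin{proof}
By cocompactness on triples, we can arrange that $\gamma_i\xi_i^j=r_i^j\eta_i^j$, where $r_i^j>0$ and the unit vectors $\eta_i^j\in\cC$ converge to three pairwise non-proportional vectors. The products $r_i^1r_i^2$, $r_i^1r_i^3$, $r_i^2r_i^3$ have positive limits, hence so does each $r_i^j$. The limit of $\gamma_i(\xi_i^1+\xi_i^2)$ has negative product with every vector of $\cC$. By compactness of $\Lambda$, there is $c_0$ such that $\|\eta\|\le c_0|\ip\eta{\gamma_i(\xi_i^1+\xi_i^2)}|$ for all $\eta\in\cC$ and all large $i$. Take $\eta=\gamma_i\xi$.
\end{proof}

\subsection{Charts}

For $\hat y\in\cC$ spanning $y\in\Lambda$, put
\[
\cC_{\hat y}=\{\xi\in\cC:\ip\xi{\hat y}=-1\}.
\]
This set is homeomorphic to $\Lambda\setminus\{y\}\cong\R^m$, and it spans $W$. Let $\hat x\in\cC_{\hat y}$ span $x\in\Lambda$. The space $E=(x\oplus y)^\perp$ has signature $(m,q-1)$. The map
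\[
\iota(e)=\hat x+e+\tfrac12Q(e)\hat y\qquad(e\in E)
\]
parametrises the null vectors whose product with $\hat y$ is $-1$, and
\begin{equation}\label{dist}
\ip{\iota(e)}{\iota(e')}=-\tfrac12Q(e-e').
\end{equation}
We call $M=\iota^{-1}(\cC_{\hat y})\subset E$ the \emph{limit set in the chart $(x,y)$}. It contains $0$, and
\begin{equation}\label{acausal}
Q(e-e')>0\qquad\text{for distinct }e,e'\in M.
\end{equation}

\subsection{The Veronese spheres}\label{models}

Let $I=\diag(1,\dots,1,-1)$ have size $n+1$. Let $\cJ$ be the Jordan algebra of matrices $X$ over $\K$ with $IX^*I=X$, and let $\cJ_0$ be its traceless part. It is classical that $G=\mathrm{Isom}_0(\Hy^n_\K)$ is the identity component of $\mathrm{Aut}(\cJ)$, and that it acts absolutely irreducibly on $\cJ_0$. For $\K\neq\mathbb O$ the action is by conjugation; for the octonionic model see \cite[\S19]{Mos}. The invariant form
\[
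-\operatorname{Re}\operatorname{tr}X^2=2\sum_{i\le n}|X_{i,n+1}|^2-2\sum_{i<j\le n}|X_{ij}|^2-\sum_iX_{ii}^2
\]
has signature \eqref{sig} on $\cJ_0$. A maximal compact subgroup $K$ fixes $X_0=\diag(1,\dots,1,-n)$.

The positive restricted roots of $G$ are $\alpha$ and, if $\K\ne\R$, also $2\alpha$. A split torus acts by conjugation by the real boosts in the last two coordinates, which have eigenvalues $e^{\pm\alpha}$ on $\zeta_\pm=(0,\dots,0,\pm1,1)^T$. So the extreme restricted weights of $\cJ_0$ are $\pm2\alpha$, and their weight spaces are the lines spanned by $X_\pm=\zeta_\pm\zeta_\pm^TI$. We define $\Sigma^n_\K=G\cdot[X_+]\cong\partial\Hy^n_\K$, a smooth sphere of dimension $dn-1$.

We have $GX_+=\R_{>0}KX_+$ and $\ip{X_+}{X_0}\ne0$, so $GX_+$ contains exactly one ray above each point of $\Sigma_\K^n$. Moreover $X_-\in KX_+$ and $\ip{X_+}{X_-}=-4$. Since $G$ is $2$-transitive on $\partial\Hy^n_\K$, non-proportional vectors of $GX_+$ have negative product. As the top weight space is a line, uniform lattices of $G$ are $P_1$-Anosov with limit set $\Sigma^n_\K$ \cite[Proposition 4.7]{GW}. By (F1) they are quasi-Fuchsian. This remains true after adding to $\cJ_0$ a negative definite summand with trivial action. Uniform lattices exist in each of these groups by a theorem of Borel.

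\section{A flow of symmetries makes the limit set standard}\label{sym}

\begin{prop}\label{crit}
Suppose that, for some $\hat y\in\cC$, there is a continuous flow on $\cC_{\hat y}$ that preserves $\ip\cdot\cdot$ and has no fixed point. Then $\Lambda$ is standard. Moreover, a finite index subgroup of $\Gamma$ is a uniform lattice of $G\times\OO(W^\perp)$, where $G$ is the corresponding rank one group.
\end{prop}

\begin{proof}
Let $H=\{h\in\OO(W):h\cC=\cC\}$. This is a closed subgroup of $\OO(W)$. Let $G$ be its identity component and $\mathfrak g$ its Lie algebra. Since $\OO(W^\perp)$ is compact, the restriction map $\Gamma\to H$ has finite kernel and discrete image $\Gamma_W$.

The set $\cC_{\hat y}$ spans the non-degenerate space $W$, so the flow extends to a one-parameter subgroup of $\OO(W)$. This subgroup fixes $\hat y$, which is the only vector of $W$ having product $-1$ with all of $\cC_{\hat y}$. It therefore lies in $G$, and $y$ is its only fixed point in $\Lambda$.

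\smallskip\noindent\emph{Step 1: $\Gamma_W$ is cocompact in $H$.}
Fix pairwise non-proportional $\xi^1,\xi^2,\xi^3\in\cC$. Given a sequence $h_i\in H$, apply Lemma~\ref{renorm} to $\xi_i^j=h_i\xi^j$. We obtain $\|\gamma_ih_i\xi\|\le c_0|\ip\xi{\xi^1+\xi^2}|$ for all $\xi\in\cC$. So $\gamma_ih_i$ is bounded in $\mathrm{End}(W)$, and it subconverges in $H$.

\smallskip\noindent\emph{Step 2: $G$ is simple of rank one and has finite index in $H$.}
Suppose the radical of $\mathfrak g$ is non-zero. The last non-zero term of its derived series is an abelian algebra normalised by $\Gamma$. Its simultaneous eigenspaces in $W\otimes\C$ form a non-empty finite set permuted by $\Gamma$. By Lemma~\ref{span} this algebra consists of scalars, which is impossible in $\mathfrak{so}(W)$. So $\mathfrak g$ is semisimple.

An element of $H$ fixing $\Lambda$ pointwise is trivial. Indeed, it multiplies each line $z\in\Lambda$ by some $r_z>0$, and $r_zr_{z'}=1$ whenever $z\ne z'$, so all $r_z$ equal $1$.

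The centraliser of $G$ in $H$ commutes with the flow, so it fixes $y$. Being normal, it fixes the dense set $\Gamma y$ pointwise, and hence it is trivial. Thus $H$ embeds in $\mathrm{Aut}(\mathfrak g)$. It follows that $G$ has trivial centre and finite index in $H$.

Let $h$ lie in a compact normal subgroup of $H$, and let $\gamma\in\Gamma_W$ have infinite order. Then $h\gamma^i=\gamma^ih_i$ with $h_i$ in that subgroup. Rescaling and passing to a limit gives $h\pi_\gamma=\pi_\gamma h'$ for some $h'\in H$, so $h\gamma^+=\gamma^+$. Hence $h$ fixes $\Lambda$ pointwise and is trivial. So $G$ has no compact factor.

The group $G$ is non-trivial and contains the word hyperbolic uniform lattice $\Gamma_W\cap G$. Its symmetric space therefore contains no flat plane, and $G=\mathrm{Isom}_0(\Hy^n_\K)$ for some $\K$ and $n\ge2$.

\smallskip\noindent\emph{Step 3: identification of the representation.}
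An element $\gamma\in\Gamma_W\cap G$ of infinite order is loxodromic in $G$ and proximal in $W$. Use the split torus and Weyl chamber determined by its oriented axis. Then the highest restricted weight space $W_\lambda$ is the line $\gamma^+$. This line is fixed by a minimal parabolic subgroup, so its $G$-orbit is compact. By minimality, the orbit equals $\Lambda$. Thus $\cC=G\xi$ for $\xi\in W_\lambda\cap\cC$, and $\dim\mathfrak g\xi=p$.

The average of $\xi$ over a maximal compact subgroup $K$ of $G$ is non-zero, since it has negative product with $\xi^1+\xi^2$. We now use the Cartan--Helgason theorem \cite[Chapter V, Theorem 4.1]{Hel}: an irreducible finite-dimensional complex representation with a non-zero $K$-fixed vector is determined by its highest restricted weight $\lambda$, and $(\lambda,\sigma)/(\sigma,\sigma)$ is a non-negative integer for each positive restricted root $\sigma$. Hence $\lambda=j\beta$, where $j\ge1$ is an integer and $\beta\in\{\alpha,2\alpha\}$ is the highest root.

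Suppose $j\ge2$. The weights occurring in $\mathfrak g\xi$ are at least $(j-1)\beta>0$. The sum $W_{>0}$ of the positive weight spaces is totally isotropic, so it has dimension at most $p$. Therefore $W_{>0}=\mathfrak g\xi$. On the other hand, $W$ is generated from $\xi$ by repeated application of $\mathfrak g_{-\alpha}$, because $\mathfrak g_{-2\alpha}=[\mathfrak g_{-\alpha},\mathfrak g_{-\alpha}]$. Since $-\lambda$ is a weight, all of $\lambda,\lambda-\alpha,\dots,-\lambda$ are weights. In particular $\alpha$ is one, so $\alpha\ge(j-1)\beta$. This forces $j=2$ and $\beta=\alpha$.

So either $\K=\R$ and $\lambda=\alpha$, or $\lambda=2\alpha$. Real representations with isomorphic complexifications are isomorphic. Hence $W\cong\R^{n,1}$ in the first case and $W\cong\cJ_0$ in the second, and $\Lambda$ corresponds to the round sphere or to $\Sigma^n_\K$. By Schur's lemma the invariant forms agree up to a real factor. This factor is positive, because for both forms $\ip{\xi^1}{\xi^2}\ip{\xi^2}{\xi^3}\ip{\xi^3}{\xi^1}<0$. After rescaling, the isomorphism is an isometry, so $\Lambda$ is standard. The assertion about $\Gamma$ follows from Steps 1 and 2.
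\end{proof}

\section{Proof of Theorem~\ref{A}}\label{c1}

In this section $\Lambda$ is a $C^1$ submanifold. For $z\in\Lambda$, let $T_z\subset V$ be the $p$-dimensional tangent space of $\cC$ along the ray above $z$. Let $R_z=\rad T_z=T_z\cap T_z^\perp$ be its radical. In a chart, if $z=[\iota(e)]$, then
\begin{equation}\label{tangent}
T_z=z\oplus d\iota_e(T_eM),\qquad R_z=z\oplus d\iota_e(\rad T_eM),\qquad d\iota_e(h)=h+\ip eh\hat y,
\end{equation}
since $d\iota_e$ is isometric with image orthogonal to $z$. In particular $\rad T_0M=R_x\cap E$ and $R_x=x\oplus(R_x\cap E)$. Symmetrically, $R_y=y\oplus(R_y\cap E)$.

By \eqref{acausal}, the form is positive semidefinite on each $T_z$. The set where its rank is maximal is open and $\Gamma$-invariant. By minimality, the rank is a constant $\ell$. Hence $R_z$ depends continuously on $z$ and has dimension $k+1$, where $k=m-\ell$.

The limit set is totally isotropic exactly when $\ell=0$. Semidefiniteness shows that the graph of $f$ has no vertical tangent vector, so $f$ is $C^1$. If $\ell=0$, then $f$ is an immersion, so $q\ge p$. If also $q=p$, then $f$ is open and therefore onto, contrary to (F3). Thus $\ell=0$ implies $q>p$. It remains to prove that \emph{$\Lambda$ is standard when $\ell\ge1$}.

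\subsection{The chart of an element of $\Gamma$}

Let $\gamma\in\Gamma$ have infinite order, and use the chart $(x,y)=(\gamma^-,\gamma^+)$. Write $\gamma\hat y=c\hat y$ and $A=\gamma|_E\in\OO(E)$. Then $\gamma\iota(e)=c^{-1}\iota(cAe)$, so $M$ is invariant under the linear map $g=cA$. Since $\gamma^{-1}$ is proximal, $g^{-i}\to0$ as $i\to+\infty$. As $M$ is $C^1$,
\begin{equation}\label{conv}
A^{-i}T_eM=T_{g^{-i}e}M\longrightarrow T_0M\qquad\text{for every }e\in M.
\end{equation}

Let $U\subset E$ be a totally isotropic subspace. Call $e\in M$ \emph{$U$-regular} if $T_eM\cap U=0$ and $T_eM+U^\perp=E$. This is an open condition. For such $e$, let $S_e$ be the isomorphic image of $T_eM\cap U^\perp$ in the quadratic space $U^\perp/U$.

\begin{lemma}\label{reg}
For every totally isotropic $U\subset E$, there is a $U$-regular point.
\end{lemma}

\begin{proof}
Choose linear coordinates $(u,s,w,v)$ on $E$ in which $Q=2u\cdot v+|s|^2-|w|^2$ and $U$ is the $v$-space. Then $(u,s)$ takes values in $\R^m$, and $U^\perp=\{u=0\}$. By \eqref{acausal}, the $C^1$ map $(u,s):M\to\R^m$ is injective. The constant rank theorem, applied near a point of maximal rank, shows that this rank is $m$. Such a point is $U$-regular.
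\end{proof}

\begin{lemma}\label{const}
In the chart $(x,y)=(\gamma^-,\gamma^+)$, let $U=R_y\cap E$. Then $S_e$ is positive definite and is the same for all $U$-regular points $e$.
\end{lemma}

\begin{proof}
Apply the Cartan decomposition of $\OO(E)$ to $A^{-i}$. Pass to a subsequence along which the compact factors converge and each diagonal entry converges in $[0,\infty]$. Absorbing the entries with finite non-zero limit into an outer factor, we obtain
\[
A^{-i}=\kappa_i'D_i\kappa_i,\qquad\kappa_i\to\kappa,\quad\kappa_i'\to\kappa'\quad\text{in }\OO(E).
\]
Here the $D_i$ preserve a fixed splitting $E=E_+\oplus E_0\oplus E_-$, where $E_\pm$ are totally isotropic (possibly zero) and $E_0=(E_+\oplus E_-)^\perp$. They satisfy
\[
D_i^{-1}|_{E_+}\to0,\qquad D_i|_{E_0}=\mathrm{id},\qquad D_i|_{E_-}\to0.
\]
Put $U_-=\kappa^{-1}E_-$. We first prove the lemma with $U_-$ in place of $U$, and then show that $U_-=U$. We use $\kappa$ to identify $U_-^\perp/U_-$ with $E_0$.

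Let $e$ be $U_-$-regular, and put $L=\kappa T_eM$ and $L_i=\kappa_iT_eM$. Take $h_+\in E_+$ and $h=h_0+h_-\in L\cap(E_0\oplus E_-)$. The projection $L\to E_+$ is onto, $L_i\to L$, and $D_i^{-1}h_+\to0$. So there are $h_i\in L_i$ converging to $h$ whose $E_+$-component is exactly $D_i^{-1}h_+$. Then $D_ih_i\to h_++h_0$. By \eqref{conv}, $T_0M$ contains $\kappa'(E_+\oplus S_e)$. Both spaces have dimension $m$, so
\begin{equation}\label{limit}
T_0M=\kappa'(E_+\oplus S_e).
\end{equation}
Thus $S_e\subset E_0$ does not depend on the $U_-$-regular point $e$. Call it $S$.

By Lemma~\ref{reg} there is a $U_-$-regular point $e$. Near $e$, the set $M\cap(e+U_-^\perp)$ is a $C^1$ submanifold consisting of $U_-$-regular points. The map $e'\mapsto e'-e \pmod{U_-}$ immerses it in $U_-^\perp/U_-$ with constant tangent space $S$. So its image contains a neighbourhood of $0$ in $S$. By \eqref{acausal}, $S$ is positive definite.

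Now \eqref{limit} gives $\kappa'E_+=\rad T_0M=R_x\cap E$. Apply this last conclusion to $\gamma^{-1}$. Its chart $(y,x)$ has the same space $E$, and $A^i=\kappa_i^{-1}D_i^{-1}\kappa_i'^{-1}$ is a decomposition as above with $E_+$ and $E_-$ exchanged. We get $\kappa^{-1}E_-=R_y\cap E$, that is, $U_-=U$.
\end{proof}

\begin{prop}\label{normal}
There are a chart and linear coordinates $(u,s,w,v)\in\R^k\times\R^\ell\times\R^{q-1-k}\times\R^k$ on $E$ such that $Q=2u\cdot v+|s|^2-|w|^2$ and
\[
M=\big\{(u,s,w(u),v(u,s)):(u,s)\in\R^k\times\R^\ell\big\},
\]
where $w$ and $v$ are $C^1$ maps and $w$ does not depend on $s$.
\end{prop}

\begin{proof}
In the situation of Lemma~\ref{const}, take a $U$-regular point $e$ and put $z=[\iota(e)]$. The space $T_eM\cap U^\perp$ is positive definite, so $\rad T_eM\cap U^\perp=0$. By \eqref{tangent} and $R_y=y\oplus U$, this says that $R_z\cap R_y^\perp=0$. The set of pairs $(z,y)\in\Lambda\times\Lambda$ with this property is thus non-empty, and it is open. By (F2) we may choose $\gamma$ anew so that $(x,y)=(\gamma^-,\gamma^+)$ satisfies $R_x\cap R_y^\perp=0$.

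In this chart put
\[
U'=R_x\cap E,\qquad U=R_y\cap E,\qquad S=T_0M\cap U^\perp,\qquad N=(U'+S+U)^\perp\subset E.
\]
The spaces $U'$ and $U$ are totally isotropic of dimension $k$, and $U'\cap U^\perp=0$, so they are dual to each other. Hence $T_0M=U'\oplus S$, where $S$ is positive definite of dimension $\ell$ and orthogonal to $U'\oplus U$. Since $k+\ell=m$, the space $N$ is negative definite. The splitting $E=U'\oplus S\oplus N\oplus U$ is $g$-invariant, and it gives the coordinates $(u,s,w,v)$.

The projection $(u,s):M\to T_0M$ commutes with $g$. It restricts to a diffeomorphism between neighbourhoods of $0$. Since $g^{-i}\to0$, it is injective, surjective and a local diffeomorphism on all of $M$. So $M$ is the graph of $C^1$ maps $w(u,s)$ and $v(u,s)$ defined on all of $\R^k\times\R^\ell$.

Every point $e$ of this graph is $U$-regular, and $S_e$ is the graph of $\partial_sw$ in $S\oplus N\cong U^\perp/U$. By Lemma~\ref{const}, $\partial_sw$ is constant. It vanishes at the origin, hence everywhere.
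\end{proof}

\subsection{The Hamilton--Jacobi equation}

The next Liouville property is classical in Hamilton--Jacobi theory. We give a proof because our solution is only $C^1$.

\begin{lemma}\label{HJ}
Every $C^1$ function $\psi(t,s)$ on $\R\times\R^\ell$ satisfying $\partial_t\psi+\frac12|\nabla_s\psi|^2=0$ is affine.
\end{lemma}

\begin{proof}
We may assume $\psi(0,0)=0$. Along any $C^1$ curve $\sigma$ in $\R^\ell$,
\begin{equation}\label{along}
\frac d{dt}\psi(t,\sigma(t))=\tfrac12|\sigma'|^2-\tfrac12|\sigma'-\nabla_s\psi|^2.
\end{equation}
Applied to affine curves, this gives
\begin{equation}\label{HL}
\psi(t_2,s_2)-\psi(t_1,s_1)\le\frac{|s_2-s_1|^2}{2(t_2-t_1)}\qquad(t_1<t_2).
\end{equation}
By Peano's theorem there is a maximal solution of $\sigma'=\nabla_s\psi(t,\sigma)$ with $\sigma(0)=0$. By \eqref{along} and \eqref{HL}, it satisfies
\[
\int_{t_1}^{t_2}|\sigma'|^2\le\frac{|\sigma(t_2)-\sigma(t_1)|^2}{t_2-t_1}.
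\]
By the equality case of the Cauchy--Schwarz inequality, $\sigma'$ is a constant $\nu$. So $\sigma$ is defined on all of $\R$, and $\psi(\tau,\tau\nu)=\frac12|\nu|^2\tau$ for all $\tau$. For $\tau>|t|$, \eqref{HL} now gives
\[
\tfrac12|\nu|^2\tau-\frac{|\tau\nu-s|^2}{2(\tau-t)}\ \le\ \psi(t,s)\ \le\ -\tfrac12|\nu|^2\tau+\frac{|s+\tau\nu|^2}{2(t+\tau)}.
\]
As $\tau\to\infty$, both bounds tend to $\nu\cdot s-\frac12|\nu|^2t$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{A}]
Assume $\ell\ge1$ and use the coordinates of Proposition~\ref{normal}. On the tangent vector of $M$ above $(a,b)\in\R^k\times\R^\ell$, the form $Q$ takes the value
\[
2a\cdot(\partial_uv\,a+\partial_sv\,b)+|b|^2-|Dw\,a|^2=|b+(\partial_sv)^Ta|^2+\mathcal R(a),
\]
where
\[
\mathcal R(a)=2a\cdot\partial_uv\,a-|(\partial_sv)^Ta|^2-|Dw\,a|^2.
\]
This quadratic form in $(a,b)$ has rank $\ell+\operatorname{rank}\mathcal R$. Its rank is $\ell$ at every point, so $\mathcal R$ vanishes identically.

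Fix $u_0,a\in\R^k$ and put
\[
\psi(t,s)=\frac12\int_0^t|Dw(u_0+\tau a)\,a|^2\,d\tau-a\cdot v(u_0+ta,s).
\]
The integral does not depend on $s$. So $\psi$ is $C^1$, and the identity $\mathcal R(a)=0$ reads $\partial_t\psi+\frac12|\nabla_s\psi|^2=0$. By Lemma~\ref{HJ}, $\nabla_s\psi$ is constant. Fix a non-zero $b\in\R^\ell$. We have shown that
\begin{equation}\label{indep}
a\cdot\partial_sv(u_0+ta,s)\,b\quad\text{does not depend on }(t,s).
\end{equation}
Taking $t=0$ and varying $a$, we see that $J(u)=\partial_sv(u,s)\,b$ does not depend on $s$. Hence $v(u,s+tb)=v(u,s)+tJ(u)$. Comparing $t=0$ with $t=1$ in \eqref{indep} gives
\[
(u-u')\cdot\big(J(u)-J(u')\big)=0\qquad\text{for all }u,u'\in\R^k.
\]
So the flow
\[
(u,s,w,v)\longmapsto\big(u,\ s+tb,\ w,\ v+tJ(u)\big)
\]
preserves $M$ and the function $Q(e-e')$. It has no fixed point. (When $k=0$, the variables $u,v$ are absent and the flow is a translation.) By \eqref{dist} and Proposition~\ref{crit}, $\Lambda$ is standard.
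\end{proof}

\section{Proofs of Theorems~\ref{B} and~\ref{Cthm}}\label{blow}

The next lemma makes no regularity assumption on $\Lambda$.

\begin{lemma}\label{zoom}
Let $M$ be the limit set in some chart, and let $\Phi$ be a map from a neighbourhood of $0\in\R^m$ to $M$. Suppose there is a homogeneous polynomial $P$ of degree $r>0$, positive outside $0$, such that
\[
\lim_{\varepsilon\to0^+}\varepsilon^{-r}Q\big(\Phi(\varepsilon u)-\Phi(\varepsilon u')\big)=P(u-u')\qquad\text{for all }u,u'\in\R^m.
\]
Then $\Lambda$ is standard. If $r=2$, it is round.
\end{lemma}

\begin{proof}
Put $\xi_i(u)=i^{r/2}\iota(\Phi(u/i))$, which is defined for large $i$, and $\eta_i=i^{-r/2}\hat y$. By \eqref{dist},
\[
\ip{\xi_i(u)}{\xi_i(u')}\to-\tfrac12P(u-u'),\qquad\ip{\xi_i(u)}{\eta_i}=-1.
\]
Fix $u_1\ne0$ and apply Lemma~\ref{renorm} to $\xi_i(0),\eta_i,\xi_i(u_1)$. Along a subsequence, $\gamma_i\eta_i$ converges to some $\eta\in\cC$, and $\gamma_i\xi_i(u)$ is bounded for each $u$. Let $F(u)$ be its limit along a fixed non-principal ultrafilter on this subsequence. Then $F(u)\in\cC_\eta$, and
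\begin{equation}\label{F}
\ip{F(u)}{F(u')}=-\tfrac12P(u-u'),\qquad\|F(u)\|\le c_0\big(1+\tfrac12P(u)\big).
\end{equation}

If $u_j\to u$, then $F(u_j)$ is bounded. Each of its limit points lies in $\cC_\eta$ and is orthogonal to $F(u)$, so it equals $F(u)$. Thus $F$ is continuous. By \eqref{F} it is injective and proper. Since $\cC_\eta\cong\R^m$, invariance of domain shows that $F:\R^m\to\cC_\eta$ is a homeomorphism. By \eqref{F}, the flow $F(u)\mapsto F(u+tu_1)$ satisfies the hypothesis of Proposition~\ref{crit}. So $\Lambda$ is standard.

The linear map sending $\xi\in W$ to the function $u\mapsto\ip{F(u)}\xi$ is injective, because $F(\R^m)$ spans the non-degenerate space $W$. If $r=2$, then by \eqref{F} its image lies in the span of $P$ and the affine functions. So $\dim W\le m+2=p+1$, and $\Lambda$ is round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Take a chart $(x,y)$ with $x=[\theta,f(\theta)]$. Smooth coordinates on $S^{p-1}$ centred at $\theta$ give a local parametrisation $\Phi$ of $M$ that is differentiable at $0$. The form $P=Q\circ d\Phi_0$ is a positive multiple of $h\mapsto|h|^2-|df_\theta h|^2$, so it is positive definite. Lemma~\ref{zoom} applies with $r=2$, and $\Gamma$ is Fuchsian.

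Now let $q=2$ and suppose $\Gamma$ is not Fuchsian. As in \cite{GM}, the map $f$ is not onto, so it may be regarded as a real function, and it has a maximum. It is not differentiable there, since its differential would vanish. A Lipschitz map is differentiable at a point if and only if the tangent cone of its graph at that point lies in an $m$-plane. So the non-differentiability points form a non-empty $\Gamma$-invariant subset of $\Lambda$, which is dense by minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Standard spheres are smooth. Conversely, let $\Lambda$ be $C^{1,1}$. By Theorem~\ref{A} we may assume that it is totally isotropic.

The Gauss map $z\mapsto T_z$, from $\Lambda$ to the Grassmannian of $p$-planes of $V$, is Lipschitz. It is injective, because $T_z$ is totally isotropic and contains $z$, while distinct points of $\Lambda$ are not orthogonal. Its image has topological dimension $m$, and hence positive $m$-dimensional Hausdorff measure \cite[Chapter VII]{HW}. By Rademacher's theorem and the area formula, there is a point $x$ at which the Gauss map is differentiable with injective differential.

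Take a chart $(x,y)$. Choose coordinates $(u,w,v)\in\R^m\times\R^{q-p}\times\R^m$ on $E$ such that $Q=2u\cdot v-|w|^2$ and $T_0M$ is the $u$-space. Near $0$, the set $M$ is parametrised by a $C^1$ map $\Phi(u)=(u,w(u),v(u))$. The maps $w,v,Dw,Dv$ vanish at $0$. The space $T_eM$ is the projection to $E$ of $T_z\cap y^\perp$, so $Dw$ and $Dv$ are differentiable at $0$. Total isotropy means that
\begin{equation}\label{iso}
G_u(a,b):=(Dw(u)\,a)\cdot(Dw(u)\,b)=a\cdot Dv(u)\,b+b\cdot Dv(u)\,a\qquad(a,b\in\R^m).
\end{equation}
Let $B=D^2w(0)$. We claim that $B(h,h)\ne0$ for all $h\ne0$.

First, $G_u=O(|u|^2)$. By \eqref{iso}, the tensor $\partial_i\partial_jv_l(0)$ is antisymmetric in $(j,l)$. It is also symmetric in $(i,j)$, so it vanishes. Next, $T_z$ is spanned by $\Psi(u)=\iota(\Phi(u))$ and the vectors $\partial_j\Psi=\partial_j\Phi+\ip\Phi{\partial_j\Phi}\hat y$. At $0$ we have $\partial_h\Psi\in T_x$. Since $\Phi(0)=0$ and $T_0M$ is totally isotropic, we also have $\partial_h\partial_j\Psi(0)=\partial_h\partial_j\Phi(0)$. So if $B(h,\cdot)=0$, the differential of the Gauss map vanishes on $h$, and $h=0$.

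For constant vectors $a,b$, the right-hand side of \eqref{iso} shows that
\[
\partial_a^2\,G(b,b)+\partial_b^2\,G(a,a)-2\,\partial_a\partial_b\,G(a,b)=0
\]
in the sense of distributions. The same equation holds for $\varepsilon^{-2}G_{\varepsilon u}$, and therefore for its locally uniform limit $B(u,a)\cdot B(u,b)$. This gives the Gauss equation
\[
B(a,a)\cdot B(b,b)=|B(a,b)|^2.
\]
So $B(h,h)=0$ implies $B(h,\cdot)=0$, and hence $h=0$. The claim is proved.

Finally, \eqref{iso} gives
\[
Q\big(\Phi(u+h)-\Phi(u)\big)=\int_0^1|Dw(u+th)\,h|^2\,dt-\Big|\int_0^1Dw(u+th)\,h\,dt\Big|^2.
\]
Replace $(u,h)$ by $(\varepsilon u,\varepsilon h)$. The vector $Dw(u+th)\,h$ becomes $\varepsilon^2\big(B(u,h)+tB(h,h)\big)+o(\varepsilon^2)$, uniformly in $t$. Therefore
\[
\varepsilon^{-4}Q\big(\Phi(\varepsilon u+\varepsilon h)-\Phi(\varepsilon u)\big)\longrightarrow\tfrac1{12}|B(h,h)|^2.
\]
Lemma~\ref{zoom} applies with $r=4$, so $\Lambda$ is standard.
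\end{proof}

\section{Non-standard totally isotropic limit sets}

\begin{prop}\label{bend}
For every $p\ge2$ and $q=p(p+1)/2+1$, some quasi-Fuchsian subgroup of $\PO(p,q)$ has a $C^1$ limit set that is not standard.
\end{prop}

\begin{proof}
We use the bending construction of Johnson and Millson \cite{JM}. Let $\Gamma_0<\SO_0(p,1)$ be the fundamental group of a closed hyperbolic manifold containing an embedded two-sided closed totally geodesic hypersurface. Let $\rho_0$ be its representation on $V=\cJ_0\oplus\R e_0$, where $\K=\R$, $n=p$, and $e_0$ is a fixed negative vector. After conjugation, the hypersurface group fixes the negative vector $X_1=\diag(-p,1,\dots,1)\in\cJ_0$. So it commutes with the rotations $r_t$ of the plane spanned by $X_1$ and $e_0$. Let $\rho_t$ be the bending deformation defined by $r_t$. By (F1), its image is quasi-Fuchsian for small $t$.

We use the following result \cite[Theorem 1.1 and Remark 1.2]{ZZ}; see also \cite{PSW}. Suppose a representation of a group with boundary $S^{p-1}$ is $P_1$- and $P_p$-Anosov, and that its boundary maps make $\xi^1(x)+\xi^1(z)+\xi^{\dim V-p}(y)$ a direct sum for all distinct $x,y,z$. Then its limit set is $C^1$. These hypotheses are open.

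They hold for $\rho_0$. Its positive weights $2\alpha$ and $\alpha$ have multiplicities $1$ and $p-1$, which gives the two Anosov properties. Let $\zeta_x,\zeta_y,\zeta_z\in\R^{p,1}$ be null vectors representing $x,y,z$. Then $\xi^1(x)$ is spanned by $\zeta_x\zeta_x^TI$, and $\xi^{\dim V-p}(y)$ consists of the vectors whose $\cJ_0$-component $X$ satisfies $X\zeta_y\in\R\zeta_y$. The sum is direct because $\zeta_x,\zeta_y,\zeta_z$ are linearly independent and pairwise non-orthogonal. So $\rho_t$ has a $C^1$ limit set for small $t$.

The lifts of the hypersurface cut $\Hy^p_\R$ into regions whose stabilisers are Zariski dense in $\SO_0(p,1)$ \cite{JM}. On the stabilisers of two suitable adjacent regions, $\rho_t$ equals $\rho_0$ and $r_t\rho_0r_t^{-1}$ respectively. So the span of the limit set contains $\cJ_0+r_t\cJ_0$, which is $V$ for small $t\ne0$. By \eqref{sig}, the span of a standard $(p-1)$-sphere has negative index at most $p(p+1)/2<q$. So the limit set is not standard.
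\end{proof}

By Theorems~\ref{A} and~\ref{B}, these limit sets are totally isotropic and not $C^{1,1}$. The sphere $\Sigma^p_\R$ is also totally isotropic. So the least $q$ for which a totally isotropic $C^1$ limit set exists lies between $p+1$ and $p(p+1)/2$. We do not know its value for $p\ge3$.

\end{document}
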